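\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Lv}{\mathcal L}
\newcommand{\Vs}{\mathcal V}
\newcommand{\rr}{\mathbf r}
\newcommand{\pp}{\mathbf p}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Collisionless hydrodynamics for inhomogeneous degenerate electron gases: equivalence with microscopic mean-field theory at finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dobson and Le (cond-mat/0201267) found that two approximate theories of a degenerate electron gas agree for linear, one-dimensional, semiclassical motion. One is a displacement theory built on the Harmonic Potential Theorem, and the other is the moment theory of Tokatly and Pankratov. Their later quantum version was known to be exact at all frequencies only for a single occupied orbital. We extend the agreement to every order $k$, to any dimension, and to quantum groundstates. We then prove that both theories become identical to the microscopic mean-field theory at a finite order. For motion across a quantum well with $M$ occupied subbands, the least such order is exactly $k=M$. For $M$ orbitals in a three-dimensional periodic cell it is of order $M^{1/3}$, if the force is at most of order the Fermi energy divided by the cell size. The hierarchy also terminates beyond linear response. In one dimension, $2M$ fluid fields with an explicit local closure are equivalent to the time-dependent Kohn-Sham equations wherever the Wronskian of the orbitals is nonzero. A corresponding result holds in higher dimensions.
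\end{abstract}

\maketitle

\section{Introduction}

Hydrodynamics describes an electron gas by a few fields in ordinary space, while the Random Phase Approximation (RPA) and time-dependent Kohn-Sham theory follow every occupied orbital. Since the work of Bloch \cite{Bloch}, the first description has been regarded as a long-wavelength approximation to the second. It gives the collective modes of slabs and quantum wells, but misses the many further modes due to transitions between individual confined levels.

For an inhomogeneous gas even the approximate equations took time to settle. Bloch's theory, with its pressure coefficient fitted to the bulk plasmon, violates the Harmonic Potential Theorem (HPT) \cite{HPT}. Dobson and Le repaired this, while keeping Newton's third law, by expressing the pressure through the fluid displacement (``HPT-N3'' theory) \cite{N3}. Tokatly and Pankratov (``TP'') instead truncated the velocity moments of the kinetic equation \cite{TP}. Dobson and Le then showed that the two theories coincide for small one-dimensional motions of a Thomas-Fermi groundstate \cite{DL}.

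Later work developed this lowest order much further. Tokatly obtained the three-dimensional nonlinear theory as an elasticity theory in the comoving frame \cite{Tokatly}. Tao, Gao, Vignale and Tokatly gave the quantum version, known as quantum continuum mechanics \cite{QCM}, and it has been adapted to Kohn-Sham systems \cite{Gould}. That theory is exact at high frequency, and at all frequencies if only one orbital is occupied. Related variational schemes are known as the local RPA \cite{RBG}.

Higher moments have also been retained, with closures based on gradient expansions \cite{TP}, cumulants \cite{OBN}, entropy \cite{DR} or Hermite expansions \cite{Cai}. All of these are approximations. Exact closures are known for a single orbital \cite{Madelung} and for finitely many cold classical beams \cite{BC}, whereas the hierarchy of a mixed quantum state is treated as infinite \cite{Burghardt}. Exact orbital-free formulations exist, but they rely on implicitly defined functionals \cite{Cances}.

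We prove three results here.
\begin{enumerate}
\item[(i)] For each $k\ge1$, a displacement theory with tensors of ranks $1,3,\dots,2k-1$ is equivalent to a closure of the moment equations at degree $2k$. This holds for arbitrary inhomogeneity, and for both Thomas-Fermi and quantum groundstates. The result of Ref.~\cite{DL} is the semiclassical one-dimensional case with $k=1$.
\item[(ii)] With $M$ occupied orbitals, both theories coincide with the linearized microscopic theory from a finite order $k_*$ onward. On the line $k_*=M$. In a periodic cell, $k_*$ obeys the two-sided bound (\ref{main3}).
\item[(iii)] The nonlinear moment equations have an explicit local closure that is equivalent to the microscopic equations. In one dimension it uses $2M$ fields, and this number cannot be reduced.
\end{enumerate}
To our knowledge (ii) and (iii) were previously available only for $M=1$. Throughout, ``microscopic'' and ``exact'' refer to mean-field dynamics with a local potential, such as the RPA or the adiabatic local density approximation.

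Section II defines the displacement theories and Section III the moment theories. Section IV proves (i) and (ii), Section V proves (iii), and Section VI discusses the scope of the results.

\section{Linearized displacement hydrodynamics at arbitrary order}

\subsection{Microscopic equations}

We set $\hbar=m=1$ and work in $\mathbb R^d$ or in a periodic cube of side $L$. The selfconsistent groundstate potential $V_0$ is smooth and bounded below, and $h=p^2/2+V_0$. The groundstate density matrix is
\begin{equation}
\gamma_0=\sum_{j=1}^M w_j|\phi_j\rangle\langle\phi_j|,\qquad h\phi_j=\varepsilon_j\phi_j .
\label{gamma0}
\end{equation}
The $\phi_j$ are real and orthonormal. They span the lowest levels, which are isolated from the rest of the spectrum. The occupation $w$ is a nonincreasing function of energy, positive on these levels and zero on all others. In $\mathbb R^d$ we assume that the derivatives of $V_0$ grow at most polynomially, and that the $\phi_j$ and their derivatives decay faster than any power.

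Motion across a three-dimensional slab or well is the case $d=1$. Summing over in-plane momenta gives (\ref{gamma0}) with $w_j=(\mu-\varepsilon_j)/\pi$, and $M$ then counts the occupied subbands.

The microscopic equation of motion is
\begin{equation}
i\partial_t\gamma=[\,p^2/2+V,\gamma\,],\qquad V=V_0+U(\rr,t).
\label{vN}
\end{equation}
We compare theories for a given total perturbation $U$. Theories that agree for every $U$ also agree when $U$ is found selfconsistently.

To linearize (\ref{vN}), write $(\gamma_1)_{ij}=K_{ij}\nu_{ij}$ in the eigenbasis of $h$, for pairs with $w_i\ne w_j$, and define
\begin{equation}
K_{ij}=\frac{w_j-w_i}{\varepsilon_i-\varepsilon_j}>0,\qquad
(\nu,\nu')=\sum_{w_i\ne w_j}K_{ij}\nu_{ij}\nu'_{ji}.
\label{inner}
\end{equation}
Sums include any continuum. The Hermitian $\nu$ of finite norm form a real Hilbert space, and $\|\nu\|^2/2$ is the independent-particle excitation energy. The first-order change of an expectation value is $\langle O\rangle_1=(O,\nu)$. Equation (\ref{vN}) becomes
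\begin{equation}
\partial_t\nu=-\Lv(\nu+U),\qquad \Lv O=i[h,O],
\label{lin}
\end{equation}
where $\Lv$ is skew-adjoint. We take $U$ and $\Lv U$ to have finite norm and to be continuous in time.

An \emph{observable of degree $\ell$} will mean a Weyl-ordered polynomial $\sum_{|\lambda|\le\ell}o_\lambda(\rr)p^\lambda$, with real smooth coefficients of compact support. These are just the Hermitian differential operators of order at most $\ell$ with such support. Those even in $\pp$ are real operators and those odd in $\pp$ are imaginary. We split $\nu$ into even and odd parts in the same way. The operator $\Lv$ reverses parity and raises the degree by at most one.

The Thomas-Fermi state $f_0=\theta(\mu-H)$, with $H=p^2/2+V_0$, has the same structure. Here $f_1=\delta(\mu-H)\nu$, the linearized Vlasov equation is (\ref{lin}), and
\begin{equation}
(\nu,\nu')=\int\frac{2\,d^3r\,d^3p}{(2\pi)^3}\,\delta(\mu-H)\,\nu\nu',\qquad
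\Lv=\pp\cdot\nabla-\nabla V_0\cdot\nabla_{\pp}.
\end{equation}
For a slab the integral is taken per unit area.

\subsection{Displacement theory of order $k$}

For motion that starts from equilibrium, let $G$ be the time integral of the odd part of $\nu$. Then (\ref{lin}) gives
\begin{equation}
\nu=\dot G-\Lv G,\qquad \ddot G=\Lv(\Lv G-U).
\label{Gexact}
\end{equation}
The even part $-\Lv G$ is the first-order change of the groundstate under $e^{-iG}$. If $G=\boldsymbol\xi(\rr)\cdot\pp$, this is a displacement of the fluid by $\boldsymbol\xi$.

Let $Y_k$ be the space of odd observables of degree $2k-1$,
\begin{equation}
G=\sum_{|\lambda|=1,3,\dots,2k-1}\xi_\lambda(\rr)\,p^\lambda ,
\end{equation}
and let $N_k$ be the number of fields $\xi_\lambda$. For $d=1$ we have $N_k=k$, and in general $N_k\le(2k)^d$. Write $\bar Y_k$ for the closure of $Y_k$ in the norm (\ref{inner}).

The \emph{displacement theory of order $k$} restricts the Lagrangian of (\ref{Gexact}),
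\begin{equation}
\tfrac12\|\dot G\|^2-\tfrac12\|\Lv G\|^2+(U,\Lv G),
\label{Lag}
\end{equation}
to these fields. Thus $G(t)\in\bar Y_k$, with $G=\dot G=0$ initially, and
\begin{equation}
\frac{d}{dt}(G',\dot G)=(\Lv^2G',G)+(\Lv G',U)\qquad\text{for all }G'\in Y_k.
\label{disp}
\end{equation}
For odd $G'$ and even $O$ the theory predicts
\begin{equation}
\langle G'\rangle_1=(G',\dot G),\qquad \langle O\rangle_1=(\Lv O,G).
\label{assign}
\end{equation}

The only boundary condition is finite energy. Let $\Vs$ be the space of all odd vectors with $\|G\|^2+\|\Lv G\|^2<\infty$, and let $\Vs_k$ be the closure of $Y_k$ in this norm. We require $G\in\Vs_k$. The form $\|\Lv G\|^2$ on $\Vs_k$ defines a selfadjoint operator $T_k\ge0$ in $\bar Y_k$, so (\ref{disp}) has a unique finite-energy solution.

We call order $k$ \emph{exact} if $\Vs_k=\Vs$. In that case (\ref{disp}) is (\ref{Gexact}), and the two have the same modes and the same response. The least exact order is denoted by $k_*$.

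Every order obeys the HPT. Let $V_0=\omega_0^2r^2/2+V_{\rm int}$, where $V_{\rm int}$ follows any rigid translation of the density. Take $G=\mathbf X(t)\cdot\pp$, which lies in $\Vs_1$, as one sees by cutting it off at large distances. It translates the whole groundstate, so $U=-\mathbf X\cdot\nabla V_{\rm int}$ and $\Lv G-U=-\omega_0^2\mathbf X\cdot\rr$. Equation (\ref{Gexact}) reduces to $\ddot{\mathbf X}=-\omega_0^2\mathbf X$. A microscopic solution that lies in $\Vs_k$ also solves (\ref{disp}).

For $U=v(\rr)e^{st}$, with $v$ smooth and of compact support, the density response is $\langle v\rangle_1=-\chi_k(s)e^{st}$, where
\begin{equation}
\chi_k(s)=(\Lv v,(s^2+T_k)^{-1}\Lv v)
=\max_{G\in\Vs_k}\left\{2(\Lv v,G)-s^2\|G\|^2-\|\Lv G\|^2\right\}.
\label{chi}
\end{equation}
The microscopic value $\chi(s)$ is the maximum over $\Vs$. Hence $\chi_1\le\chi_2\le\dots\le\chi$ for $s>0$.

\subsection{Lowest order, and locality in one dimension}

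For a Thomas-Fermi state with density $n_0$ and pressure $P_0$, Eq.~(\ref{assign}) with $k=1$ gives the known elastic stress \cite{Tokatly}
\begin{equation}
P_{1,ab}=-\delta_{ab}\,\boldsymbol\xi\cdot\nabla P_0-P_0(\delta_{ab}\nabla\cdot\boldsymbol\xi+\partial_a\xi_b+\partial_b\xi_a).
\end{equation}
For motion along $z$ this is the HPT-N3 pressure, $-\frac13v_F^2\xi n_0'-\frac35v_F^2n_0\xi'$.

For a quantum state with $d=1$, the theory needs only local groundstate data at every order. Indeed $\Lv(bp^{2j})$ equals $b'p^{2j+1}$ plus lower odd powers of $p$. Integrating from the top power downward, we can write any $G\in Y_k$ as $\Lv B$, where $B$ is an even polynomial in $p$ with polynomially bounded coefficients. Since $\|\Lv O\|^2=\Tr\gamma_0[O,[h,O]]$, both quadratic terms of (\ref{Lag}) are groundstate expectation values of differential operators. For $k=1$ the result is
\begin{equation}
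n_0\ddot\xi=(3P_0\xi')'-n_0V_0''\xi-\tfrac14(n_0\xi'')''-n_0U',
\end{equation}
with $P_0$ the second moment of the Wigner function. This is quantum continuum mechanics for independent particles \cite{QCM}.

\section{The hydrodynamic moment equations at arbitrary order}

The momentum moments of the Wigner function are
\[
m_\lambda(\rr)=\left[(\nabla_{\xx}-\nabla_{\yy})/2i\right]^\lambda\gamma(\xx,\yy)\big|_{\xx=\yy=\rr}.
\]
The mean value of $\sum o_\lambda p^\lambda$ is $\sum\int o_\lambda m_\lambda$. Taking moments of (\ref{vN}) gives the familiar hierarchy
\begin{equation}
\partial_tm_\lambda+\sum_a\partial_am_{\lambda+a}
=-\sum_{\sigma\le\lambda,\ |\sigma|\ {\rm odd}}\binom{\lambda}{\sigma}
\left(-\tfrac14\right)^{(|\sigma|-1)/2}(\partial^\sigma V)\,m_{\lambda-\sigma},
\label{hier}
\end{equation}
where $\lambda+a$ means that the $a$th entry of $\lambda$ is raised by one. The semiclassical hierarchy keeps only the terms with $|\sigma|=1$.

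We shall also use the derivatives $\Gamma_{\alpha\beta}=\partial_{\xx}^\alpha\partial_{\yy}^\beta\gamma|_{\xx=\yy}$. They are given by
\begin{equation}
\Gamma_{\alpha\beta}=(\tfrac12\nabla+i\pp)^\alpha(\tfrac12\nabla-i\pp)^\beta,
\qquad \nabla^\sigma p^\lambda\ \to\ \partial^\sigma m_\lambda ,
\label{Gamma}
\end{equation}
where one expands the product with commuting symbols and then makes the replacement shown. Thus $\Gamma_{\alpha\beta}$ is $i^{|\alpha|-|\beta|}m_{\alpha+\beta}$ plus derivatives of lower moments. The moments through degree $\ell$ and the $\Gamma_{\alpha\beta}$ with $|\alpha|+|\beta|\le\ell$ determine one another locally.

The \emph{moment theory of order $k$} keeps the linearized equations for all moments through degree $2k$. The last of these equations involve moments of degree $2k+1$. We take those from the odd state $\nu_*$ of \emph{least energy} that has the given odd moments through degree $2k-1$. The equations are then
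\begin{align}
\frac{d}{dt}\langle O\rangle_1&=(\Lv O,\nu_*)&&(O\text{ even, of degree }2k),\label{momE}\\
\frac{d}{dt}\langle G'\rangle_1&=\langle\Lv G'\rangle_1+(\Lv G',U)&&(G'\in Y_k).\label{momO}
\end{align}
We consider solutions that start from equilibrium and have $\nu_*$ continuous in time. Only the equations of top degree are approximated. In particular the momentum equation is unchanged, so Newton's third law holds.

For a Thomas-Fermi state and $k=1$, we have $\nu_*=\mathbf u\cdot\pp$, which is a shifted Fermi sphere. Its third central moment vanishes, and this is the collisionless TP closure. For general $k$ the rule discards the Fermi-surface harmonics of degree above $2k$. It is then the $P_{2k}$ method of transport theory, for which monotone bounds of the type following (\ref{chi}) are due to Davis \cite{Davis}.

\section{Comparison of the linearized theories}

\subsection{Displacement and moment theories}

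Prescribing $(G',\nu)$ for all $G'\in Y_k$ fixes the projection of $\nu$ on $\bar Y_k$. The state of least energy is therefore the unique vector in $\bar Y_k$ with those moments.

Given a solution of (\ref{momE}) and (\ref{momO}), put $G=\int_0^t\nu_*\,dt'\in\bar Y_k$. Then $\langle G'\rangle_1=(G',\dot G)$. Integrating (\ref{momE}) gives $\langle O\rangle_1=(\Lv O,G)$, so (\ref{assign}) holds. Now $\Lv G'$ is even and of degree $2k$. Using it for $O$ turns (\ref{momO}) into (\ref{disp}).

Conversely, let $G$ solve (\ref{disp}) and define the moments by (\ref{assign}). Since $\dot G\in\bar Y_k$, it equals $\nu_*$. Equation (\ref{momE}) follows by differentiation, and (\ref{momO}) is (\ref{disp}).

The two theories of order $k$ are thus equivalent, and we impose the same finite-energy condition on both. This is result (i). In the Thomas-Fermi case the argument needs only $V_0\in C^2$, if the even observables are allowed $C^1$ coefficients. It therefore covers a selfconsistent edge. From here on the groundstate is the quantum state (\ref{gamma0}).

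\subsection{Equilibrium orbitals}

Let $\kappa$ be the least integer for which the matrix
\[
J_{\alpha j}(\rr)=\partial^\alpha\phi_j(\rr),\qquad |\alpha|\le\kappa,\quad 1\le j\le M,
\]
has rank $M$ at every point. Equivalently, $\kappa$ is the highest order to which a nonzero combination of occupied orbitals can vanish. When $\kappa$ is finite, the rows of $(J^\dagger J)^{-1}J^\dagger$ are the smooth coefficients of differential operators $D_j$, of order at most $\kappa$, with
\begin{equation}
D_j\phi_l=\delta_{jl}.
\label{dual}
\end{equation}

\emph{The line.} Here the Wronskian $W$ of $\phi_1,\dots,\phi_M$ has no zeros. This is Crum's theorem \cite{Crum}, and we give a proof that applies on the whole line.

The determinant $\Psi=\det\phi_j(z_i)$ is the lowest antisymmetric eigenfunction of $M$ independent particles. It is therefore the Dirichlet groundstate of the region $z_1<\dots<z_M$, and has one sign there. By strong unique continuation, $\Psi$ has a first nonzero Taylor term $Q$ at the point $(z,\dots,z)$. The Schr\"odinger equation makes $Q$ harmonic.

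The Vandermonde polynomial $\Delta$ is also harmonic, and $Q\Delta$ has one sign everywhere. So $Q$ and $\Delta$ are not orthogonal on the unit sphere, and must have the same degree. The Taylor term of that degree is $W(z)\Delta/\prod_{\ell<M}\ell!$, whence $W(z)\neq0$. Since $J$ needs at least $M$ rows,
\begin{equation}
\kappa=M-1 .
\label{kappa1}
\end{equation}

\emph{The periodic cell.} We adapt the lifting argument used for sums of Laplace eigenfunctions \cite{Donnelly}. Below, $C$ denotes constants that depend only on $d$. Rescale to $L=1$, shift $V_0$ so that its minimum is zero, and put
\[
\Lambda=1+\varepsilon_M+\max V_0+\max|\nabla V_0| .
\]
Comparison with free particles gives $\varepsilon_M\le\max V_0+CM^{2/d}$, and also $\max V_0\le\sqrt d\,\max|\nabla V_0|$. Hence $\sqrt\Lambda\le C(M^{1/d}+\max|\nabla V_0|^{1/2})$.

Suppose that $f=\sum c_j\phi_j$, with real $c_j$ and $\sum c_j^2=1$, vanishes to order $\ell$ at $\rr_0$. Introduce two further coordinates and set
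\[
\Phi(\rr,\eta,\zeta)=\cos(\sqrt{2\Lambda}\,\zeta)\sum_jc_j\phi_j(\rr)\cosh\!\big(\sqrt{2(\varepsilon_j+\Lambda)}\,\eta\big).
\]
Direct substitution shows that
\begin{equation}
\nabla^2\Phi+\partial_\eta^2\Phi+\partial_\zeta\big[(1+V_0/\Lambda)\,\partial_\zeta\Phi\big]=0 .
\label{lift}
\end{equation}
The coefficients lie between 1 and 2 and have Lipschitz constant at most 1. At $\eta=0$ the odd $\eta$ derivatives of $\Phi$ vanish, and $\partial_\eta^{2j}\Phi=\cos(\sqrt{2\Lambda}\zeta)(2h+2\Lambda)^jf$. Thus $\Phi$ also vanishes to order $\ell$, at $(\rr_0,0,0)$.

Let $\mathcal B_j$ be the ball of radius $j\sqrt d$ about this point. We use the following standard estimate. For a nonzero solution of a divergence-form equation with these ellipticity and Lipschitz bounds, the order of vanishing at the centre satisfies
\[
\ell\le C\Big[1+\ln\big(\sup_{\mathcal B_4}|\Phi|\big/\sup_{\mathcal B_1}|\Phi|\big)\Big].
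\]
It follows from the almost monotonicity of the doubling index together with the three-ball inequality \cite{GL}.

The ball $\mathcal B_1$ contains a whole cell at $\eta=\zeta=0$, so $\sup_{\mathcal B_1}|\Phi|\ge1$. Orthonormality of the $\phi_j$ bounds the $L^2$ norm of $\Phi$ on $\mathcal B_5$ by $Ce^{C\sqrt\Lambda}$. The interior elliptic estimate gives the same bound for $\sup_{\mathcal B_4}|\Phi|$. Hence $\ell\le C\sqrt\Lambda$. Restoring $L$, we obtain
\begin{equation}
\kappa\le C\left[M^{1/d}+(L^3\max|\nabla V_0|)^{1/2}\right].
\label{kappa3}
\end{equation}

\subsection{Orders that are exact}

An odd vector has the form $G=iA$ with $A$ real and antisymmetric. It is specified by the real functions $\psi_j=A\phi_j$, which are restricted only by
\begin{equation}
\langle\phi_i|\psi_j\rangle+\langle\phi_j|\psi_i\rangle=0,\qquad 1\le i,j\le M.
\label{orth}
\end{equation}
By (\ref{inner}), $G$ lies in $\Vs$ precisely when each $\psi_j$ lies in the form domain of $h$. Moreover $\|G\|^2+\|\Lv G\|^2$ is at most a constant times $\sum_j\langle\psi_j|h-\varepsilon_1+1|\psi_j\rangle$.

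Smooth functions of compact support are dense in that form domain. They remain dense when the finitely many continuous conditions (\ref{orth}) are imposed. It is therefore enough to produce every such set $\{\psi_j\}$ from a differential operator.

Given such a set, let $c_{ij}=\frac12(\psi_i\phi_j-\psi_j\phi_i)$. Choose smooth vector fields $\mathbf q_{ij}=\mathbf q_{ji}$ of compact support with
\[
{\rm div}\,\mathbf q_{ij}=\tfrac12(\psi_i\phi_j+\psi_j\phi_i).
\]
This is possible because, by (\ref{orth}), the right side has zero integral. Now define the operator
\begin{equation}
A=\sum_j(\psi_jD_j-D_j^\dagger\psi_j)
+\sum_{i,j}D_i^\dagger\left(c_{ij}+\mathbf q_{ij}\cdot\nabla+\nabla\cdot\mathbf q_{ij}\right)D_j ,
\label{A}
\end{equation}
in which each derivative acts on everything to its right. It is real and antisymmetric, its coefficients have compact support, and its order is at most $2\kappa+1$. Thus $iA\in Y_{\kappa+1}$. Using (\ref{dual}), we find
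\[
A\phi_l=\psi_l+\sum_iD_i^\dagger\left(-\psi_i\phi_l+c_{il}+{\rm div}\,\mathbf q_{il}\right)=\psi_l .
\]
It follows that $\Vs_{\kappa+1}=\Vs$, that is,
\begin{equation}
k_*\le\kappa+1 .
\label{upper}
\end{equation}

\subsection{Orders that are not exact}

Suppose that $N_k<M$. We shall construct an excitation orthogonal to $Y_k$, using a counting argument of Gromov \cite{Gromov}.

The map from the fields $\xi_\lambda$ to the functions $\psi_j=-iG\phi_j$ is an $M\times N_k$ matrix $E$ of real differential operators, of order at most $2k-1$. We look for a row $S=(S_1,\dots,S_M)$ of real operators of order at most $\ell$ with $SE=0$. At each point this is a homogeneous linear algebraic system for the coefficients of $S$. It has
\[
M\binom{\ell+d}{d}\ \text{unknowns and}\ N_k\binom{\ell+2k-1+d}{d}\ \text{equations}.
\]
For large $\ell$ the unknowns outnumber the equations. On a small ball where the rank of the system is maximal, there is then a smooth solution $S$ that vanishes nowhere.

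Take any real smooth $f$ supported in this ball, and put $\rho_j=S_j^\dagger f$. Then $\sum_j\langle\rho_j|\psi_j\rangle=0$ for all $G\in Y_k$. These $\rho$ form an infinite-dimensional space, since $f$ can be placed in any number of disjoint smaller balls. We may therefore choose $\rho\ne0$ with every $\rho_j$ orthogonal to all occupied orbitals. The perturbation
\begin{equation}
\gamma_1=i\sum_j\big(|\rho_j\rangle\langle\phi_j|-|\phi_j\rangle\langle\rho_j|\big)
\label{dark}
\end{equation}
is nonzero and odd, and has finite energy. Its vector $\nu_\rho$ satisfies $(G,\nu_\rho)=2\sum_j\langle\rho_j|\psi_j\rangle=0$ for all $G\in Y_k$. As $\Vs$ is dense among the odd vectors, order $k$ is not exact. Consequently
\begin{equation}
N_{k_*}\ge M .
\label{lower}
\end{equation}

On the line the failure shows up in the density response itself. To see this we need a property that will also be used in Section V, so we allow complex orbitals. Let $\phi_j$ be smooth functions whose matrix $J$ has rank $M$ throughout a connected region. Let $\rho_j$ be smooth, and put
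\begin{equation}
R(\xx,\yy)=\sum_j\left[\rho_j(\xx)\phi_j^*(\yy)-\phi_j(\xx)\rho_j^*(\yy)\right].
\label{R}
\end{equation}
Suppose that the moments of $R$ vanish through degree $2\kappa+1$. By (\ref{Gamma}), so do all its derivatives through that order at $\xx=\yy$.

Put $b_{il}=D_i\rho_l$. Applying $D_i$ in $\xx$ and the complex conjugate of $D_l$ in $\yy$ turns $R$ into $b_{il}(\xx)-b_{li}^*(\yy)$. This expression and its $\xx$ gradient vanish at $\xx=\yy$, so $b$ is a constant Hermitian matrix. Applying only the operator in $\yy$ and setting $\yy=\xx$ gives $\rho_l=\sum_j\phi_jb_{jl}$. The two sums in (\ref{R}) then cancel. We have shown that
\begin{equation}
\text{if the moments of $R$ vanish through degree $2\kappa+1$, then }R=0 .
\label{det}
\end{equation}

Now let $d=1$ and $k<M$. The perturbation (\ref{dark}) is $i$ times a kernel of the form (\ref{R}). By (\ref{det}) it has a first nonzero moment $m_\ell$, and $\ell$ is odd. Since $\Lv^\ell v$ equals $v^{(\ell)}p^\ell$ plus lower powers of $p$,
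\[
(\nu_\rho,\Lv^\ell v)=\int v^{(\ell)}m_\ell\,dz .
\]
The moment $m_\ell$ has compact support, so it is not a polynomial, and the integral is nonzero for some $v$.

If $\chi_k(s)=\chi(s)$ for this $v$ and all $s>0$, the unique microscopic maximizer $(s^2-\Lv^2)^{-1}\Lv v$ in (\ref{chi}) lies in $\Vs_k$. It is then orthogonal to $\nu_\rho$ for all $s$. Expanding at large $s$ gives $(\nu_\rho,\Lv^\ell v)=0$, a contradiction.

We can now combine (\ref{kappa1}), (\ref{kappa3}), (\ref{upper}) and (\ref{lower}). For motion across a well with $M$ occupied subbands,
\begin{equation}
\boxed{\,k_*=M\,}
\label{main1}
\end{equation}
and every lower order gives the wrong density response for some $U$. For $M$ orbitals in a $d$-dimensional periodic cell,
\begin{equation}
\boxed{\,\tfrac12M^{1/d}\le k_*\le C\left[M^{1/d}+(L^3\max|\nabla V_0|)^{1/2}\right]\,}
\label{main3}
\end{equation}
with $C$ depending only on $d$. This is result (ii). The two bounds in (\ref{main3}) have the same order whenever $|\nabla V_0|\lesssim E_F/L$, where $E_F\sim M^{2/d}/L^2$. In particular they do so for any fixed potential as $M\to\infty$.

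\section{Comparison of the nonlinear moment and microscopic theories}

Fix an integer $\kappa$, a convex region of space and an interval of time. We absorb the weights into the orbitals and write $\gamma=\sum_{j=1}^M\phi_j(\xx,t)\phi_j^*(\yy,t)$. Call $\gamma$ \emph{regular} if the orbitals are smooth and their matrix $J$, with $|\alpha|\le\kappa$, has rank $M$ throughout. The groundstate is regular with the $\kappa$ of Section IV\,B.

Let $\Gamma^{(\ell)}$ be the Hermitian matrix $(\Gamma_{\alpha\beta})$ with $|\alpha|,|\beta|\le\ell$. For a regular state, $\Gamma^{(\kappa+1)}=ZZ^\dagger$, where $Z$ has rows $Z_\alpha=\partial^\alpha(\phi_1,\dots,\phi_M)$. Hence
\begin{equation}
\Gamma^{(\kappa+1)}\ge0,\qquad \rank\Gamma^{(\kappa+1)}=\rank\Gamma^{(\kappa)}=M .
\label{flat}
\end{equation}
This is a differential analogue of the flat extension condition in the classical moment problem \cite{CF}. With $+$ denoting the Moore-Penrose inverse, it implies
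\begin{equation}
\Gamma_{\alpha\beta}=\sum_{|\sigma|,|\tau|\le\kappa}\Gamma_{\alpha\sigma}\,
\big[\Gamma^{(\kappa)}\big]^+_{\sigma\tau}\,\Gamma_{\tau\beta},\qquad|\alpha|=|\beta|=\kappa+1 .
\label{closure}
\end{equation}
By (\ref{Gamma}), this expresses each moment of degree $2\kappa+2$ through lower moments and their derivatives at the same point and time. So the equations (\ref{hier}) with $|\lambda|\le2\kappa+1$ close without approximation.

It remains to show that the closed equations have no other solutions. Take any smooth real fields $m_\lambda$, $|\lambda|\le2\kappa+2$, for which (\ref{flat}) holds. The quantities defined by (\ref{Gamma}) satisfy identically
\begin{equation}
\partial_a\Gamma_{\alpha\beta}=\Gamma_{\alpha+a,\beta}+\Gamma_{\alpha,\beta+a},\qquad|\alpha|+|\beta|\le2\kappa+1 .
\label{Leib}
\end{equation}
Since $\Gamma^{(\kappa+1)}$ has constant rank on a contractible set, it has a smooth factorization $ZZ^\dagger$ with $M$ columns. The rows with $|\alpha|\le\kappa$ form a matrix $J$ of rank $M$.

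Let $F_a$ be the matrix with rows $\partial_aZ_\alpha-Z_{\alpha+a}$, $|\alpha|\le\kappa$. Equation (\ref{Leib}) gives $F_aJ^\dagger+JF_a^\dagger=0$. Therefore $F_a=J\mathcal A_a$, with $\mathcal A_a$ an anti-Hermitian $M\times M$ matrix. In terms of the covariant derivative $\mathcal D_aZ=\partial_aZ-Z\mathcal A_a$, this says that $\mathcal D_aZ_\alpha=Z_{\alpha+a}$ for $|\alpha|\le\kappa$. Applying (\ref{Leib}) to the pair $(\alpha+b,\beta)$ now gives
\[
(\mathcal D_a\mathcal D_bZ_\alpha)Z_\beta^\dagger=\Gamma_{\alpha+a+b,\beta},\qquad|\alpha|,|\beta|\le\kappa .
\]
The right side is symmetric in $a$ and $b$, and $J$ has rank $M$. So the curvature of $\mathcal A$ vanishes, and a smooth unitary change $Z\to Zg$ removes $\mathcal A$. After this change $Z_\alpha=\partial^\alpha Z_0$. The components of $Z_0$ are then the orbitals of a regular $\gamma$ with the given moments.

This $\gamma$ is unique. Any other set of orbitals gives a factor $Zg$ with $g$ unitary. The condition $\partial_a(Z_\alpha g)=Z_{\alpha+a}g$ then forces $g$ to be constant in space.

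Finally, suppose the fields obey (\ref{hier}) for $|\lambda|\le2\kappa+1$, and consider the residual
\[
R=i\partial_t\gamma-[\,p^2/2+V,\gamma\,].
\]
It has the form (\ref{R}), with $\rho_j=(i\partial_t-p^2/2-V)\phi_j$. Its moments are $i$ times the differences between the two sides of (\ref{hier}), so they vanish through degree $2\kappa+1$. By (\ref{det}), $R=0$.

We conclude that, \emph{for any smooth $V(\rr,t)$, the regular solutions of (\ref{vN}) correspond one-to-one to the smooth solutions of (\ref{hier}), $|\lambda|\le2\kappa+1$, that satisfy (\ref{flat}).} This is result (iii).

In one dimension we take $\kappa=M-1$, and regularity means that the Wronskian is nonzero. Condition (\ref{flat}) then requires only that $\Gamma^{(M-1)}$ be positive definite and that $m_{2M}$ be given by
\begin{equation}
\boxed{\,\det(\Gamma_{\alpha\beta})_{0\le\alpha,\beta\le M}=0\,}
\label{det1D}
\end{equation}
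Apart from this positivity, the $2M$ fields $m_0,\dots,m_{2M-1}$ are arbitrary. Each can be varied with the others held fixed. No closure at a lower degree can therefore hold for all regular states.

For $M=1$, Eq.~(\ref{det1D}) is Madelung's relation $m_2=m_1^2/n-\frac14n(\ln n)''$, where $n=m_0$. For two subbands it reads
\begin{equation}
m_4=-\tfrac12m_2''-\tfrac1{16}n''''
+\frac{\Gamma_{11}|\Gamma_{20}|^2+n|\Gamma_{21}|^2-2\,{\rm Re}(\Gamma_{20}\Gamma_{10}^*\Gamma_{21}^*)}{n\Gamma_{11}-|\Gamma_{10}|^2},
\end{equation}
with
\begin{align*}
\Gamma_{10}&=\tfrac12n'+im_1, & \Gamma_{11}&=\tfrac14n''+m_2,\\
\Gamma_{20}&=\tfrac14n''-m_2+im_1', & \Gamma_{21}&=\tfrac18n'''+\tfrac12m_2'+i(\tfrac14m_1''+m_3).
\end{align*}
A rigid translation and boost only shifts the Wronskian and multiplies it by a phase. The one-dimensional closed equations therefore obey the HPT at any amplitude.

\section{Discussion}

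The agreement found by Dobson and Le is the first of a sequence of equivalences between displacement and moment hydrodynamics. Each member of the sequence obeys the HPT and Newton's third law, and the imaginary-frequency response approaches the microscopic one monotonically. For the quantum systems treated here the sequence terminates. Its last member contains every intersubband mode, so these quantum size effects are within reach of hydrodynamics of finite order.

No assumption of slow variation or high frequency enters the proofs. The order needed is fixed by the occupied orbitals. For a slab of thickness $L$ there are about $k_FL/\pi$ subbands, and for a cell $M^{1/3}$ is proportional to $k_FL$. In both cases, subject to the stated condition on the force in a cell, the threshold is of order $k_FL$. It diverges in the semiclassical limit.

The results have several limits. They concern mean-field dynamics, and say nothing about correlations beyond a local potential. Exactness needs at least as many displacement fields as there are orbitals, so we claim no computational saving at order $k_*$. For slabs we have treated only motion across the layer. For $d>1$ the bound (\ref{upper}) holds whenever $\kappa$ is finite, but we have estimated $\kappa$ only in a periodic cell, and we have not found the best constant in (\ref{main3}). For quantum states with $d>1$, the least-energy closure is in general nonlocal, whereas the exact closure (\ref{closure}) is local.

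The nonlinear equivalence holds as long as the state remains regular. Zeros of the Wronskian play the part that nodes play in Madelung's equations. For $d>1$, condition (\ref{flat}) also constrains the lower moments, just as Madelung's velocity field must be irrotational. It would be useful to find stable nonlinear closures for $1<k<k_*$ that reduce to the linear theories given here.

\end{document}
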